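\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,paralist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Sharp conditions on the distribution of the coefficients]{Local boundedness and Harnack inequality under sharp conditions on the distribution of the coefficient matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local boundedness and the Harnack inequality for $-\nabla\cdot a\nabla u=0$ under a condition on the distribution of the full matrix $a$, rather than of its extreme eigenvalues. For every symmetric field with $a,a^{-1}\in L^1$ we determine, up to a constant factor, the best constant in the local maximum estimate over all rearrangements of the field. In the class where the $j$-th diagonal entries of $a$ and $a^{-1}$ lie in $L^{p_j}$ and $L^{q_j}$, with $p_j>1$ and $q_j\geq1$, local boundedness and the Harnack inequality hold if and only if $\sum_{i\neq j}(\frac1{p_j}+\frac1{q_i})<2$ for every $j$. Equal exponents give the theorem of Bella and Sch\"affner [CPAM 2021].
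\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the scalar equation
\begin{equation}\label{eq}
-\nabla\cdot a\nabla u=0
\end{equation}
in a ball $B=B_R\subset\R^d$, $d\geq2$, where $a$ is a measurable matrix field with positive definite symmetric part. We set
\[
\sigma:=\tfrac12(a+a^T),\qquad b:=a\sigma^{-1}a^T,\qquad \lambda:=|\sigma^{-1}|^{-1},\qquad \mu:=|b|,
\]
and always assume $\lambda^{-1},\mu\in L^1(B)$. With the notation $|\xi|_\sigma^2=\xi\cdot\sigma\xi$ we have $|a\zeta\cdot\xi|\leq|\zeta|_\sigma|\xi|_b$ and $\sigma\leq b$. For symmetric fields, $\sigma=b=a$.

The uniformly elliptic theory is due to De Giorgi \cite{DG}, Nash \cite{Nash} and Moser \cite{Moser}. Trudinger \cite{T71} obtained local boundedness and the Harnack inequality for $\mu\in L^p$ and $\lambda^{-1}\in L^q$ when $\frac1p+\frac1q<\frac2d$, see also \cite{MS}. Bella and Sch\"affner \cite{BS} enlarged this range to
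\begin{equation}\label{eq:BS}
\frac1p+\frac1q<\frac2{d-1}.
\end{equation}
The examples in \cite{FSS,BS23,AAKT} show that \eqref{eq:BS} cannot be relaxed for $d\geq3$. Recently Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT}, building on \cite{AADKM}, extended the result to symmetric, coarsely elliptic fields, with optimal dependence of the constants on the ellipticity ratio.

These hypotheses measure a matrix by its operator norm, so they do not see the directions in which ellipticity is lost. We ask what can be deduced from the distribution of the whole matrix. The answer is simplest for Lebesgue classes.

\begin{theorem}\label{T:1}
Fix $d\geq2$, $p_1,\dots,p_d\in(1,\infty]$ and $q_1,\dots,q_d\in[1,\infty]$. Set
\begin{equation}\label{def:theta}
\theta:=1-\frac12\max_j\sum_{i\neq j}\Big(\frac1{p_j}+\frac1{q_i}\Big),\qquad
\Lambda:=\max_j\Big(\fint_Bb_{jj}^{p_j}\Big)^{\frac1{p_j}}\;\max_i\Big(\fint_B(\sigma^{-1})_{ii}^{q_i}\Big)^{\frac1{q_i}}.
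\end{equation}
\begin{enumerate}[(i)]
\item (Local boundedness) If $\theta>0$ and $\Lambda<\infty$, every subsolution of \eqref{eq} satisfies
\begin{equation}\label{est:1}
\sup_{B_{rR}}u_+^\gamma\leq c(d,\theta,\gamma)\,\frac{\Lambda^{\frac{d-1}{2\theta}}}{(1-r)^{\frac d\theta}}\fint_Bu_+^\gamma\qquad\mbox{for all $\gamma>0$, $r\in(0,1)$.}
\end{equation}
\item (Harnack inequality) Under the same assumptions, every non-negative solution satisfies
\begin{equation}\label{est:2}
\sup_{B_{R/2}}u\leq\exp\big(c(d,\theta)\sqrt\Lambda\big)\inf_{B_{R/2}}u.
\end{equation}
\item (Optimality) If $\theta\leq0$, there is a diagonal field with $\Lambda<\infty$ admitting a non-negative solution that is unbounded in $B_{R/2}$.
\end{enumerate}
\end{theorem}

To state the general result, we introduce for $s\in(0,1]$ two norms on $\R^d$,
\[
m_s(\xi)^2:=\sup_{E\subset B,\ |E|=s|B|}\fint_E|\xi|_b^2,\qquad n_s(z)^2:=\sup_{E\subset B,\ |E|=s|B|}\fint_E|z|_{\sigma^{-1}}^2,
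\]
and their dual norms $m_s^*$, $n_s^*$. Let $K_s:=\{n_s<1\}$, and let $P_s(z)$ be the $(d-1)$-dimensional volume of the orthogonal projection of $K_s$ onto $z^\perp$. Define
\begin{equation}\label{def:L}
L(s):=\max_{|z|=1}\bigg(\frac{s}{m_s^*(z)^{d-1}P_s(z)}\bigg)^{\frac1d},\qquad \cM_\beta:=\sup_{0<s\leq1}\frac{\min\{L(s),1\}^\beta}{s}\quad(\beta>0).
\end{equation}
One should think of $L(s)R$ as the distance over which an insulated wire of volume $s|B|$, built from the values of $a$, can carry a potential. A \emph{rearrangement} of $a$ is a field $\tilde a$ on $B$ with $|\{\tilde a\in\mathcal A\}|=|\{a\in\mathcal A\}|$ for every Borel set $\mathcal A$ of matrices. All rearrangements have the same function $L$.

\begin{theorem}\label{T:2}
Let $d\geq2$ and suppose that
\begin{equation}\label{dini}
\sum_{k\geq1}k\,L(2^{-k})<\infty,
\end{equation}
which is the case if $\cM_\beta<\infty$ for some $\beta$.
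\begin{enumerate}[(i)]
\item Every subsolution of \eqref{eq} is locally bounded from above. For all $\beta,\gamma>0$ it satisfies
\begin{equation}\label{est:3}
\sup_{B_{rR}}u_+^\gamma\leq\frac{M}{(1-r)^\beta}\fint_Bu_+^\gamma\qquad\mbox{for all $r\in(0,1)$}
\end{equation}
with $M=c(d,\beta,\gamma)\cM_\beta$, provided this number is finite.
\item Every non-negative solution satisfies $\sup_{B_{R/2}}u\leq c\inf_{B_{R/2}}u$, where $c$ depends only on $d$, the function $L$ and $\fint_B\mu\fint_B\lambda^{-1}$.
\end{enumerate}
\end{theorem}

For symmetric fields there is a converse, valid for each individual distribution.

\begin{theorem}\label{T:3}
Let $d\geq2$ and let $a$ be any symmetric field with $a,a^{-1}\in L^1(B)$.
\begin{enumerate}[(i)]
\item Let $\beta,\gamma>0$. Estimate \eqref{est:3} holds with a common finite $M$ for all subsolutions of all rearrangements of $a$ if and only if $\cM_\beta<\infty$. The least such $M$ lies between $c^{-1}\cM_\beta$ and $c\cM_\beta$, where $c=c(d,\beta,\gamma)$.
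\item If $\mu\in L^p(B)$ for some $p>1$ and $\limsup_{s\to0}L(s)|\log s|^{1-\frac1d}=\infty$, then some rearrangement of $a$ admits a non-negative solution that is unbounded in $B_{R/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p_j=p$ and $q_j=q$, the condition $\theta>0$ is \eqref{eq:BS}, so Theorem~\ref{T:1} contains the main theorem of \cite{BS}. In that case, for symmetric fields and $d\geq3$, the constant in \eqref{est:2} is due to \cite{AAKT}; see \cite{BG,AADKM} for earlier results. The power $\frac{d-1}{2\theta}$ also appears in \cite{AAKT}, with the coarse-grained analogue of $\theta$ and an unspecified power of $1-r$. Both powers in \eqref{est:1}, and the growth in \eqref{est:2}, are optimal, see Remark~\ref{rem:sharp}.

For direction-dependent exponents, the closest result we know is that of Biagi, Cupini and Mascolo \cite{BCM}. For quadratic functionals it gives local boundedness if $\mu\in L^p$ and $\sum_{i=1}^d(\frac1p+\frac1{q_i})<2$. As an illustration, take $d\geq3$ and $a=\diag(\omega,1,\dots,1)$ with $\omega\in L^p$ and $\omega^{-1}\in L^1$. Then \eqref{eq:BS} fails and \cite{BCM} requires $p>d$, whereas Theorem~\ref{T:1} requires $p>\frac{d-1}2$. The coarse ellipticity condition of \cite{AAKT} improves \eqref{eq:BS} in another way, by exploiting the spatial arrangement of the coefficients, and our results do not contain it.
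\end{remark}

\begin{remark}
The characterizations in Theorem~\ref{T:1} and Theorem~\ref{T:3}(i) are exact. For mere boundedness of solutions under an arbitrary distribution, a logarithmic gap remains between \eqref{dini} and Theorem~\ref{T:3}(ii). We do not close it.
\end{remark}

Section~\ref{sec:aux} contains the main new tool, a real-variable result on the modification of Lipschitz functions. We deduce local boundedness in Section~\ref{sec:bound} and the Harnack inequality in Section~\ref{sec:harnack}. The converse statements are proved in Section~\ref{sec:opt}. By scaling we take $B=B_1$ from now on. The symbols $\lesssim$, $\simeq$ and the constants $c,C$ depend only on $d$ unless indicated otherwise. Suprema and infima of measurable functions are essential ones.

\section{An auxiliary proposition}\label{sec:aux}

In this section $(\sigma,b)$ is any \emph{pair}, by which we mean two symmetric fields on $B$ with $0<\sigma\leq b$ and $\sigma^{-1},b\in L^1(B)$. Definition \eqref{def:L} applies to pairs, and we put
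\[
\cL(s):=\sum_{k\geq0}L(2^{-k}s).
\]

\begin{proposition}\label{P:main}
Let $U\subset B$ be open, let $v\in W^{1,1}(U)$ satisfy $|\nabla v|_\sigma\in L^2(U)$, and let $f:\R^d\to\R$ be $1$-Lipschitz. Suppose that $v\leq f$ outside a compact subset of $U$, that $|\{v>f\}|\leq s|B|$, and that $\cL(s)<\infty$. Then for every $T\geq1$ there is a Lipschitz function $\tilde f$ with $f\leq\tilde f\leq f+CT\cL(s)$ and
\begin{equation}\label{est:main}
\int_{\{v>\tilde f\}}|\nabla\tilde f|_b^2\leq\frac1{T^2}\int_{\{v>\tilde f\}}|\nabla v|_\sigma^2.
\end{equation}
\end{proposition}

The idea of adapting the cut-off function to the solution is taken from \cite{BS}, where one optimizes among radial functions and uses the Sobolev inequality on spheres. Here the relevant geometry changes with the volume fraction $s$, so we do not use a fixed family of surfaces. We obtain $\tilde f$ as a distance function, as in the theory of extremal length \cite{Z}, for a metric that combines all volume fractions. We begin with some convex geometry.

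\begin{lemma}\label{L:convex}
Fix $s\in(0,1]$ and omit it from the notation.
\begin{enumerate}[(a)]
\item We have $P(z)\simeq|K|n(z)$ for $|z|=1$, $m^*\leq n$, and $L^d\gtrsim s$. A maximizer $z$ in \eqref{def:L} satisfies $m^*(z)\diam K\lesssim1$.
\item There is a basis $z^1,\dots,z^d$ of unit vectors such that every $z=\sum_j\kappa_jz^j$ satisfies
\[
|\kappa_j|\lesssim\min\Big\{\frac{m^*(z)}{m^*(z^j)},\frac{n(z)}{n(z^j)}\Big\}.
\]
\item Let $\omega(x):=\max\{|\xi|_{b(x)}^2:m(\xi)\leq1\}$. If $E\subset B$, $|E|\leq s|B|$ and $\zeta$ is a vector field, then
\[
\int_En^*(\zeta)\lesssim\Big(s\int_E|\zeta|_\sigma^2\Big)^{\frac12},\qquad\int_E\omega\lesssim s,\qquad\int_E|b|\lesssim s\sum_jm^*(z^j)^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By John's theorem \cite{John}, $m^*$ and $n$ are comparable to norms induced by scalar products. A basis that is orthogonal for both gives (b). The first relation in (a) follows too, since $P(z)=c|K|n(z)$ when $K$ is an ellipsoid.

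Averaging $\xi\cdot z\leq|\xi|_b|z|_{\sigma^{-1}}$ gives $m^*\leq n$. Let $y$ minimize $n$ on the unit sphere, so that $n(y)\diam K=2$. Then $m^*(y)^{d-1}P(y)\lesssim1$, whence $L^d\gtrsim s$. Moreover $P(y)\lesssim P(z)$ for every unit vector $z$. Thus a maximizer satisfies $m^*(z)\lesssim m^*(y)\leq n(y)$.

By (b), $n^*(\zeta)\lesssim\sum_j|\zeta|_\sigma|z^j|_{\sigma^{-1}}/n(z^j)$, which gives the first bound in (c). The dual basis $(\xi^j)$ satisfies $m(\xi^j)\lesssim1/m^*(z^j)$, again by (b). Expanding $\xi=\sum_j(\xi\cdot z^j)\xi^j$, we get $\omega\lesssim\sum_jm^*(z^j)^2|\xi^j|_b^2$ and $|b|\lesssim\sum_j|\xi^j|_b^2$. Integration gives the other two bounds.
\end{proof}

Fix $s$ with $\cL(s)<\infty$ and let $s_k:=2^{-k}s$. We write $L_k,m_k,n_k,K_k,\omega_k,z_k^j$ for the objects belonging to $s_k$. Note that $n_k\leq n_{k+1}$. With a large constant $A=A(d)$, define for $X>0$
\begin{gather*}
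\psi(y):=\min\{y^{\frac13},y^{-1}\},\qquad y_{k,j}:=\frac{L_k\,m_k^*(z_k^j)^2}{s_k},\\
l_k(X):=A\sum_{i\geq k}2^{\frac{k-i}2}L_i\sum_{j=1}^d\psi(Xy_{i,j}),\qquad h(X):=\sum_{k\geq0}l_k(X).
\end{gather*}
Since $\sum_{n\in\mathbb Z}\psi(2^ny)\lesssim1$ and $\psi(y/2)\geq\psi(y)/2$, we have
\begin{equation}\label{h:1}
\sum_{n\geq0}h(2^{-n}X)\lesssim A\cL(s),\qquad h(X/2)\geq h(X)/2.
\end{equation}
Keeping only the terms with $i=k=0$, we also see that
\begin{equation}\label{h:2}
Xh(X)\geq As\sum_jm_0^*(z_0^j)^{-2}\qquad\mbox{for all large $X$.}
\end{equation}

\begin{lemma}\label{L:step}
The following holds if $A$ is large enough. Let $X>0$ and $h=h(X)$. Let $g\in W^{1,1}(\R^d)$ be non-negative and vanish outside $B$, with $|\{g>0\}|\leq s|B|$ and $\int|\nabla g|_\sigma^2\leq Xh$. Then for every $1$-Lipschitz $f$ there is a Lipschitz function $\hat f$ such that
\[
f\leq\hat f\leq f+h,\qquad\int_{\{g>2h\}}|\nabla\hat f|_b^2\leq\frac{Xh}{16}.
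\]
\end{lemma}

\begin{proof}
We take $g$ Borel, write $l_k=l_k(X)$, and set
\[
\rho_k:=c_0\Big(\frac{s_kl_k}X\Big)^{\frac12},\qquad\alpha_k:=c_1\Big(\frac{Xl_k}{s_k}\Big)^{\frac12},\qquad Q_k:=\rho_kK_k.
\]
The small constants $c_0,c_1$ are fixed in Steps~1 and~4, independently of $A$. From $l_{k+1}\leq\sqrt2\,l_k$ we get $\rho_{k+1}\leq2^{-1/4}\rho_k$, and hence $Q_{k+1}\subset\frac9{10}Q_k$.

\step1 Decomposition of $\{g>2h\}$. There are levels $t_k\geq0$ with $t_k+l_k\leq t_{k+1}\leq2h$ and
\begin{equation}\label{levels}
\int_{\{t_k<g<t_k+l_k\}}|\nabla g|_\sigma^2\leq Xl_k.
\end{equation}
To find $t_k$, start at $t_{k-1}+l_{k-1}$ (at $0$ if $k=0$) and run through consecutive intervals of length $l_k$ until one satisfies \eqref{levels}. All rejected intervals together have length at most $h$, since the total energy is at most $Xh$. The accepted ones have total length $h$.

Define Borel sets $F_0:=\{g>2h\}$ and
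\[
F_{k+1}:=\big\{x\in F_k:|\{g>t_k\}\cap(x+Q_k)|\leq\tfrac12|Q_k|\big\},\qquad W_k:=\{g>t_k\}\cap(F_k+Q_k).
\]
We claim that
\begin{equation}\label{volume}
|F_k|\leq|W_k|\leq s_k|B|.
\end{equation}
The first inequality and the case $k=0$ are clear. Assume \eqref{volume} for $k$. Choose a maximal set of points $x_i\in F_{k+1}$ with mutual $n_k$-distances at least $\rho_k/10$. The sets $x_i+Q_k$ cover $F_{k+1}+Q_{k+1}$, lie in $F_k+Q_k$, and overlap at most $21^d$ times. The function $w:=\min\{(g-t_k)_+,l_k\}$ vanishes on at least half of each of them, and equals $l_k$ on $W_{k+1}$. The Poincar\'e inequality on convex sets \cite[(7.45)]{GT}, applied in coordinates in which $K_k$ is comparable to a ball, gives
\[
\int_{x_i+Q_k}w\lesssim\rho_k\int_{x_i+Q_k}n_k^*(\nabla w).
\]
Summing over $i$ and using Lemma~\ref{L:convex}(c) and \eqref{levels}, we find
\[
l_k|W_{k+1}|\lesssim\rho_k\int_{W_k}n_k^*(\nabla w)\lesssim\rho_k(s_kXl_k)^{\frac12}=c_0s_kl_k.
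\]
This proves \eqref{volume} if $c_0$ is small.

Next, choose a maximal family of disjoint sets $x+Q_k$ with $x\in F_k\setminus F_{k+1}$. At least half of each lies in $W_k$. Hence $F_k\setminus F_{k+1}$ is covered by $N_k$ closed $n_k$-balls of radius $2\rho_k$, where
\begin{equation}\label{count}
0\leq N_k\lesssim\frac{s_k}{\rho_k^d|K_k|}.
\end{equation}
We call them the balls of generation $k$.

\step2 We show that, for $A$ large and $N_k\geq1$,
\begin{equation}\label{jump}
n_k(z)\leq4\rho_k\quad\Longrightarrow\quad|z|\leq\alpha_km_k^*(z)+\frac{l_k}{N_k}.
\end{equation}
Write $z=\sum_j\kappa_jz_k^j$, fix $j$ and put $y:=Xy_{k,j}$, so that $l_k\geq AL_k\psi(y)$. If $y\geq1$, then $\alpha_k^2m_k^*(z_k^j)^2=c_1^2yl_k/L_k\geq c_1^2A$. In this case Lemma~\ref{L:convex}(b) gives
\[
|\kappa_j|\lesssim c_1^{-1}A^{-\frac12}\alpha_km_k^*(z).
\]
If $y<1$, we use \eqref{count}, Lemma~\ref{L:convex}(a),(b) and the definition of $L_k$:
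\[
N_k|\kappa_j|\lesssim\frac{s_k}{\rho_k^{d-1}|K_k|n_k(z_k^j)}\lesssim L_k^d\Big(\frac{m_k^*(z_k^j)}{\rho_k}\Big)^{d-1}
=c_0^{1-d}\,l_k\Big(\frac{L_k}{l_k}\Big)^{\frac{d+1}2}y^{\frac{d-1}2}\leq c_0^{1-d}A^{-\frac{d+1}2}l_k.
\]
The last inequality holds because $L_k/l_k\leq A^{-1}y^{-1/3}$ and $\frac{d-1}2\geq\frac{d+1}6$. Since $|z|\leq\sum_j|\kappa_j|$, \eqref{jump} follows.

\step3 The metric. By \eqref{volume} we can fix $J$ with $\int_{F_J}|b|\leq Xh/32$. Put $k(x):=k$ if $x\in F_k\setminus F_{k+1}$ for some $k<J$, and $k(x):=J$ at all other points of $\R^d$. Define
\[
\|z\|_i:=\alpha_im_i^*(z)\quad(i<J),\qquad\|z\|_J:=|z|,\qquad\varrho(x,z):=\max_{i\leq k(x)}\|z\|_i.
\]
We claim that every Lipschitz curve $\Gamma:[0,1]\to\R^d$ satisfies
\begin{equation}\label{curve}
|\Gamma(1)-\Gamma(0)|\leq\ell(\Gamma)+h,\qquad\mbox{where }\ \ell(\Gamma):=\int_0^1\varrho(\Gamma,\dot\Gamma).
\end{equation}
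We process the balls of generations $0,\dots,J-1$ one at a time, in order of increasing generation. Starting from the empty family, we maintain a family of disjoint open subintervals of $[0,1]$, each carrying a label, with three properties:
\begin{enumerate}[(1)]
\item If $(t',t'')$ has label $i$, then $n_i(\Gamma(t'')-\Gamma(t'))\leq4\rho_i$, and $k(\Gamma(t))\geq i$ for a.e.\ $t\in(t',t'')$.
\item The number of intervals with label $i$ is at most the number of processed balls of generation $i$.
\item Outside the intervals, there are only finitely many $t$ for which $\Gamma(t)$ lies in a processed ball.
\end{enumerate}
Let the next ball have generation $k$. Consider the compact set of times outside the current intervals at which $\Gamma$ lies in this ball. If it has at most one point, we change nothing. Otherwise let $t'<t''$ be its minimum and maximum. Each current interval is contained in $(t',t'')$ or disjoint from it. We delete those contained in it and add $(t',t'')$. Its label $i$ is the minimum of $k$ and the deleted labels.

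Property (3) is clearly preserved. So is (2), because if $i<k$ then an interval with label $i$ has been deleted. The first part of (1) follows from $n_i\leq n_k$ and $\rho_k\leq\rho_i$. The second part holds on the deleted intervals by the choice of $i$. On the rest of $(t',t'')$ it follows from (3), since all balls of generation less than $k$ have been processed.

When the procedure ends, $k(\Gamma)=J$ and thus $|\dot\Gamma|\leq\varrho(\Gamma,\dot\Gamma)$ a.e.\ outside the intervals. For an interval with label $i$, property (1) and \eqref{jump} give
\[
|\Gamma(t'')-\Gamma(t')|\leq\int_{t'}^{t''}\varrho(\Gamma,\dot\Gamma)+\frac{l_i}{N_i}.
\]
Summing and using (2), we obtain \eqref{curve}.

\step4 Conclusion. Set
\[
\hat f(x):=h+\inf\{f(\Gamma(0))+\ell(\Gamma):\Gamma(1)=x\}.
\]
Constant curves give $\hat f\leq f+h$, and \eqref{curve} gives $\hat f\geq f$. Appending a segment shows that $\hat f(x+tz)-\hat f(x)\leq\int_0^t\varrho(x+\tau z,z)\,d\tau$ for $t>0$. Thus $\hat f$ is Lipschitz. Differentiating along lines in a countable dense set of directions, we get, for a.e.\ $x$, that $\nabla\hat f(x)\cdot z\leq\varrho(x,z)$ for all $z$. Take $z=b\nabla\hat f$. Since $m_i^*(b\zeta)\leq\omega_i^{1/2}|\zeta|_b$ and $|b\zeta|\leq|b|^{1/2}|\zeta|_b$, we obtain
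\[
|\nabla\hat f|_b^2\leq\sum_{i<J}\alpha_i^2\omega_i\mathbf 1_{F_i}+|b|\mathbf 1_{F_J}\qquad\mbox{a.e.\ in $F_0$.}
\]
By \eqref{volume} and Lemma~\ref{L:convex}(c), the integral of the right-hand side is at most $Cc_1^2Xh+Xh/32$. This is at most $Xh/16$ if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Replacing $b$ by $T^2b$ multiplies $L$ by $T^{1-1/d}$, so we may assume $T=1$. If a Lipschitz function $\tilde f\geq f$ violates \eqref{est:main}, then $\sigma\leq b$ gives
\begin{equation}\label{violate}
\int_U|\nabla(v-\tilde f)_+|_\sigma^2\leq4\int_{\{v>\tilde f\}}|\nabla\tilde f|_b^2.
\end{equation}
Take $X_0$ as in \eqref{h:2}, and put $X_n:=2^{-n}X_0$, $h_n:=h(X_n)$ and $\tau_n:=3\sum_{i<n}h_i$. By \eqref{h:1}, $\tau_\infty\lesssim\cL(s)$. We construct Lipschitz functions $f_n$ with $f\leq f_n\leq f+\tau_n$, and stop as soon as one of them satisfies \eqref{est:main}. As long as this has not happened, we show that $g_n:=(v-f_n)_+$, extended by zero, obeys
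\begin{equation}\label{induct}
\int|\nabla g_n|_\sigma^2\leq X_nh_n.
\end{equation}
For $f_0:=f$ this follows from \eqref{violate}, Lemma~\ref{L:convex}(c) and \eqref{h:2}, if $A$ is large. Given $f_n$, apply Lemma~\ref{L:step} to $X_n$, $g_n$ and the original $f$, and set $f_{n+1}:=\hat f+\tau_n+2h_n$. Then $f_n+2h_n\leq f_{n+1}\leq f+\tau_{n+1}$, so $\{v>f_{n+1}\}\subset\{g_n>2h_n\}$. If $f_{n+1}$ violates \eqref{est:main}, then \eqref{violate} and \eqref{h:1} give
\[
\int|\nabla g_{n+1}|_\sigma^2\leq\tfrac14X_nh_n\leq X_{n+1}h_{n+1}.
\]
If the construction never stops, then $g_n\to0$ in $L^1$, by \eqref{induct}, $\sigma^{-1}\in L^1$ and the Poincar\'e inequality. Hence $v\leq f+\tau_\infty$ a.e., and \eqref{est:main} holds for $\tilde f=f+\tau_\infty$ because both sides vanish.
\end{proof}

\begin{corollary}\label{C:cutoff}
There is $C_0=C_0(d)$ with the following property. Let $0<r<R\leq1$, $T\geq1$, and let $w\in W^{1,1}(B_R)$ satisfy $|\nabla w|_\sigma\in L^2(B_R)$. If $|\{w>0\}|\leq s|B|$ and $R-r\geq C_0T\cL(s)$, then there is a Lipschitz function $\eta:B_R\to[0,1]$ with compact support, equal to $1$ on $B_r$, such that
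\[
\int_{\{w\geq1\}}|\nabla\eta|_b^2\leq\frac1{T^2}\int_{\{0<w<1\}}|\nabla w|_\sigma^2.
\]
\end{corollary}

\begin{proof}
Let $H:=(R-r)/4$. Apply Proposition~\ref{P:main} to $v=2H\min\{w_+,1\}$ and $f=(|x|-r)_+$, with $2T$ in place of $T$. If $C_0$ is large, then $\tilde f\leq f+H$. Take $\eta:=\min\{(2-\tilde f/H)_+,1\}$. Almost everywhere on $\{w\geq1\}$, its gradient vanishes unless $\tilde f<2H=v$. So \eqref{est:main} gives the claim.
\end{proof}

\section{Local boundedness -- proof of part (i) of Theorems~\ref{T:1} and~\ref{T:2}}\label{sec:bound}

We use the solution spaces of \cite{T71,BS}.

\begin{definition}
$H^1(B,a)$ and $H_0^1(B,a)$ are the completions of the functions of finite norm in $C^1(B)$ and $C_c^1(B)$, respectively, under the norm $(\int_B|\nabla u|_\sigma^2+\mu u^2)^{1/2}$. A function $u\in H^1(B,a)$ is a subsolution if $\int a\nabla u\cdot\nabla\phi\leq0$ for every non-negative $\phi\in H_0^1(B,a)$ for which the integrand is integrable. It is a supersolution if $-u$ is a subsolution, and a solution if it is both.
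\end{definition}

We use the standard calculus in these spaces, see \cite{T71,T73}. The space $H^1(B,a)$ lies in $W^{1,1}(B)$ and contains the Lipschitz functions. It is stable under composition with Lipschitz maps $G:\R\to\R$ and under products of bounded elements. Compactly supported elements lie in $H_0^1(B,a)$, and so does $G(u)-G(w)$ if $u-w$ does. In this section and the next, all test functions are bounded, compactly supported, and of the form $\Phi(u,f)$ with $\Phi$ and $f$ Lipschitz. For these the integrand is always integrable.

\begin{theorem}\label{T:bound}
Assume \eqref{dini} and let $u$ be a subsolution. Then $u$ is locally bounded from above. If $\gamma>0$, $0<r<R\leq1$ and $s\in(0,1]$ satisfy $c(d,\gamma)\sum_{n\geq0}\cL(2^{-n}s)<R-r$, then
\begin{equation}\label{est:bound}
\sup_{B_r}u\leq2\Big(\frac1{s|B|}\int_{B_R}u_+^\gamma\Big)^{\frac1\gamma}.
\end{equation}
\end{theorem}

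Condition \eqref{dini} says exactly that $\sum_n\cL(2^{-n})<\infty$. Hence every sufficiently small dyadic $s$ is admissible.

\begin{proof}[Proof of part (i) of Theorems~\ref{T:1} and~\ref{T:2}]
If $\cM_\beta<\infty$, then $L(\tau)\leq(\cM_\beta\tau)^{1/\beta}$ whenever $\cM_\beta\tau<1$. By Lemma~\ref{L:convex}(a), $\cM_\beta\geq c(d,\beta)>0$. So we may use \eqref{est:bound} with $R=1$ and $s=c(1-r)^\beta/\cM_\beta$, where $c=c(d,\beta,\gamma)$ is small. This gives \eqref{est:3}.

For Theorem~\ref{T:1}, let $e_1,\dots,e_d$ be the standard basis. Given a unit vector $z$, choose $j$ with $|z_j|\geq d^{-1/2}$. Then $m_s^*(z)\gtrsim1/m_s(e_j)$. The closure of $K_s$ contains the convex hull of the points $\pm e_i/n_s(e_i)$, $i\neq j$, so $P_s(z)\gtrsim\prod_{i\neq j}n_s(e_i)^{-1}$. H\"older's inequality now gives
\begin{equation}\label{Lpower}
L(s)^d\lesssim s\max_j\prod_{i\neq j}m_s(e_j)n_s(e_i)\leq\Lambda^{\frac{d-1}2}s^\theta.
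\end{equation}
Thus $\cM_{d/\theta}\leq c(d,\theta)\Lambda^{\frac{d-1}{2\theta}}$, and \eqref{est:1} follows from \eqref{est:3}.
\end{proof}

We will use the following variant of De Giorgi's iteration twice. For a given function $v$ write
\[
E(\rho,t):=\int_{B_\rho\cap\{v>t\}}|\nabla v|_\sigma^2,\qquad V(\rho,t):=\frac{|B_\rho\cap\{v>t\}|}{|B|}.
\]

\begin{lemma}\label{L:iter}
Let $\frac12\leq r<R\leq1$, $v\in H^1(B,a)$ and $n_0\geq d+1$. Let $h_n,\delta_n\geq0$ satisfy $\sum_{n\geq n_0}h_n\leq R-r$. Suppose that for all $n\geq n_0$, $t\in\R$ and $\rho\in[r+h_n,R]$,
\begin{equation}\label{decay}
V(\rho,t)\leq2^{-n}\quad\Longrightarrow\quad E(\rho-h_n,t+\delta_n)\leq\tfrac1{16}E(\rho,t).
\end{equation}
Put $H:=\|v\|_{L^1(B_R)}+(\int_B\lambda^{-1}\int_{B_R}|\nabla v|_\sigma^2)^{1/2}$. Then
\[
V\Big(r,\;C2^{n_0}H+\sum_{i=n_0}^{n-1}\delta_i\Big)\leq2^{-n}\qquad\mbox{for all $n\geq n_0$.}
\]
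\end{lemma}

\begin{proof}
We may assume $H>0$. Set $r_{n_0}:=R$, $r_{n+1}:=r_n-h_n$, $t_{n_0}:=C'2^{n_0}H$ and $t_{n+1}:=t_n+\delta_n+C'4^{n_0}2^{-n}H$. We show by induction that $V(r_n,t_n)\leq2^{-n}$ if $C'=C'(d)$ is large. For $n=n_0$ this is Chebyshev's inequality. If it holds up to $n$, then \eqref{decay} gives $E(r_n,t_n)\leq16^{n_0-n}\int_{B_R}|\nabla v|_\sigma^2$. Moreover $(v-t_n)_+$ vanishes on at least half of $B_{r_n}$. The Poincar\'e and Cauchy--Schwarz inequalities yield $\int_{B_{r_n}}(v-t_n)_+\lesssim4^{n_0-n}H$. Chebyshev's inequality then gives the claim for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
\step1 Qualitative boundedness. We verify \eqref{decay} for $v=u$, $\delta_n=0$ and $h_n=C_0T\cL(2^{-n})$, with an absolute constant $T$. Lemma~\ref{L:iter}, with $R=1$ and $n_0$ large, then shows that $u$ is bounded from above on each $B_r$, $r<1$.

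Let $V(\rho,t)\leq2^{-n}$, $w:=u-t$ and $D:=64$. For $j\in\mathbb Z$ put $\chi_j(w):=(1-|D^{-1}\log w-j|)_+$ if $w>0$, and $\chi_j(w):=0$ otherwise. These functions sum to $\mathbf 1_{\{w>0\}}$ and satisfy $|w\chi_j'(w)|\leq1/D$. Let
\[
A_j:=B_\rho\cap\{e^{(j-1)D}<w<e^{(j+1)D}\},\qquad E_j:=\int_{A_j}|\nabla u|_\sigma^2,
\]
so that $\sum_jE_j\leq2E(\rho,t)$. Corollary~\ref{C:cutoff}, applied to $2e^{(1-j)D}w-1$, gives a cut-off function $\eta_j$ for $B_{\rho-h_n}$ in $B_\rho$ with
\[
\int_{A_j}|\nabla\eta_j|_b^2\leq4T^{-2}e^{2(1-j)D}E_{j-1}.
\]
Testing with $\eta_jw\chi_j(w)$, we obtain
\[
\int_{B_{\rho-h_n}}\chi_j(w)|\nabla u|_\sigma^2\leq\frac{E_j}D+\frac{2e^{2D}}T(E_jE_{j-1})^{\frac12}.
\]
Summation over $j$ gives \eqref{decay} with $T=128e^{2D}$.

\step2 We claim that if $0<\rho<\rho'<1$ and $|B_{\rho'}\cap\{u>t\}|\leq\tau|B|$, then
\begin{equation}\label{growth}
\sup_{B_\rho}(u-t)_+\leq\frac{C_1\cL(\tau)}{\rho'-\rho}\sup_{B_{\rho'}}(u-t)_+.
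\end{equation}
The supremum $S$ on the right is finite by Step~1, and we may assume $S>0$. Apply Proposition~\ref{P:main} in $B_{\rho'}$ to $v=\frac{\rho'-\rho}{2S}(u-t)$ and $f=(|x|-\rho)_+$, with $T=2$. Testing with $(v-\tilde f)_+$ gives
\[
\int_{\{v>\tilde f\}}|\nabla v|_\sigma^2\leq\int_{\{v>\tilde f\}}|\nabla v|_\sigma|\nabla\tilde f|_b\leq\frac12\int_{\{v>\tilde f\}}|\nabla v|_\sigma^2.
\]
So both sides of \eqref{est:main} vanish, and therefore $(v-\tilde f)_+=0$. On $B_\rho$ this means $v\lesssim\cL(\tau)$, which is \eqref{growth}.

\step3 Let $2t_0$ be the right-hand side of \eqref{est:bound}, which we may assume positive and finite. Put $t_n:=2^{n/\gamma}t_0$, so that $|B_R\cap\{u>t_n\}|\leq2^{-n}s|B|$. Define $r_0:=r$ and $r_{n+1}:=r_n+2^{1+1/\gamma}C_1\cL(2^{-n}s)$. By assumption $\lim r_n<R$, so the sequence $S_n:=\sup_{B_{r_n}}u_+$ is bounded. By \eqref{growth}, $S_n\leq t_n+2^{-1-1/\gamma}S_{n+1}$. Iterating gives $S_0\leq\sum_n2^{-n}t_0=2t_0$.
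\end{proof}

\section{Harnack inequality -- proof of part (ii) of Theorems~\ref{T:1} and~\ref{T:2}}\label{sec:harnack}

As in \cite{Moser}, we connect small positive and negative powers of a supersolution.

\begin{theorem}\label{T:cross}
Assume \eqref{dini}, let $u$ be a supersolution with $\inf_Bu>0$, and let $\gamma_0:=\frac1{128}$. Then
\begin{equation}\label{cross}
\Big(\int_{B_{3/4}}u^{\gamma_0}\Big)^{\frac1{\gamma_0}}\Big(\int_{B_{3/4}}u^{-\gamma_0}\Big)^{\frac1{\gamma_0}}\lesssim e^{2N},
\end{equation}
where $N$ depends only on $d$, $L$ and $\int_B\mu\int_B\lambda^{-1}$. Under the assumptions of Theorem~\ref{T:1}(ii) one can take $N=c(d,\theta)\sqrt\Lambda$.
\end{theorem}

\begin{proof}[Proof of part (ii) of Theorems~\ref{T:1} and~\ref{T:2}]
Adding a constant that is later sent to zero, we may assume $\inf_Bu>0$. Testing the equation with $\phi u^{-2}$ shows that $1/u$ satisfies the subsolution inequality for all test functions $\phi$ used in Section~\ref{sec:bound}. Apply \eqref{est:bound} to $u$ and $1/u$ with $r=\frac12$, $R=\frac34$ and $\gamma=\gamma_0$. Together with \eqref{cross}, this gives
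\[
\sup_{B_{1/2}}u\lesssim s^{-2/\gamma_0}e^{2N}\inf_{B_{1/2}}u,
\]
where $s$ depends only on $d$ and $L$. In the case of Theorem~\ref{T:1} we have $\Lambda\geq1$, since $b_{11}(\sigma^{-1})_{11}\geq1$. By \eqref{Lpower} we can take $s=c(d,\theta)\Lambda^{-\frac{d-1}{2\theta}}$, and \eqref{est:2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cross}]
\step1 We choose a pair $(\sigma_0,b_0)$, with associated function $\cL_0$, and numbers $\Theta,T_n\geq1$ such that
\[
\sigma_0\leq\sigma,\qquad b\leq\Theta b_0,\qquad\sum_nT_n\cL_0(2^{-n})<\infty.
\]
In general we take $(\sigma_0,b_0)=(\sigma,b)$ and $\Theta=T_n=1$. In the situation of Theorem~\ref{T:1}, we first multiply $a$ by a constant so that the second factor of $\Lambda$ in \eqref{def:theta} equals one. We then take
\[
\sigma_0=(\sigma^{-1}+I)^{-1},\qquad b_0=\Lambda^{-1}b+I,\qquad\Theta=\Lambda,\qquad T_n=2^{\frac{\theta n}{2d}}.
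\]
Estimate \eqref{Lpower}, which holds for any pair, gives $\cL_0(s)\leq c(d,\theta)s^{\theta/d}$. In both cases we set $h_n:=C_0T_n\cL_0(2^{-n})$ and fix $n_0\geq d+1$ with $\sum_{n\geq n_0}h_n\leq\frac18$. In the second case $n_0$ depends only on $d$ and $\theta$.

\step2 Let $v$ be either of the functions $\pm(\log u-\fint_{B_{7/8}}\log u)$. We verify \eqref{decay} with $r=\frac34$, $R=\frac78$ and $\delta_n=32+\delta$, where $\delta:=32\sqrt\Theta/T_n$. If $V(\rho,t)\leq2^{-n}$, apply Corollary~\ref{C:cutoff} to the pair $(\sigma_0,b_0)$ and to $w=(v-t)/\delta$. We obtain a cut-off function $\eta$ for $B_{\rho-h_n}$ in $B_\rho$ with
\[
\int_{\{v\geq t+\delta\}}|\nabla\eta|_b^2\leq\frac\Theta{T_n^2\delta^2}E(\rho,t)=\frac{E(\rho,t)}{32^2}.
\]
Let $G(v):=\min\{(v-t-\delta)_+/32,1\}$. Testing with $\eta G(v)/u$ gives, for either sign,
\[
\int\eta G(v)|\nabla v|_\sigma^2\leq\int\eta G'(v)|\nabla v|_\sigma^2+\int G(v)|\nabla v|_\sigma|\nabla\eta|_b\leq\frac1{16}E(\rho,t).
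\]
This proves \eqref{decay}.

\step3 Testing with $\eta^2/u$ for a standard cut-off function $\eta$ gives $\int_{B_{7/8}}|\nabla v|_\sigma^2\lesssim\int_B\mu$. By the Poincar\'e inequality, the number $H$ of Lemma~\ref{L:iter} therefore satisfies $H^2\lesssim\int_B\mu\int_B\lambda^{-1}$. The lemma yields
\[
V(\tfrac34,N+64k)\leq2^{-k}\qquad\mbox{for all integers $k\geq0$,}
\]
with $N=C2^{n_0}H$ in the first case of Step~1. In the second case $H^2\lesssim\Lambda$, and the same bound holds with $N=C2^{n_0}H+32\sqrt\Lambda\sum_nT_n^{-1}\leq c(d,\theta)\sqrt\Lambda$. Since $e^{64\gamma_0}<2$, it follows that $\int_{B_{3/4}}e^{\gamma_0v}\lesssim e^{\gamma_0N}$. Multiplying the estimates for the two signs gives \eqref{cross}.
\end{proof}

\section{Optimality -- proof of Theorem~\ref{T:3} and of part (iii) of Theorem~\ref{T:1}}\label{sec:opt}

The examples in \cite{FSS,BS23,AAKT} surround conducting cylinders by insulating layers, using scalar coefficients. We follow this idea, and use disjoint cylinders as in \cite{AAKT}. Our task is to build such wires from a prescribed supply of matrices.

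The \emph{distribution} of a field on a set $U$ is the image of Lebesgue measure on $U$ under the field. Every Borel measure of mass $|U|$ on the positive definite symmetric matrices is the distribution of some field on $U$. The next lemma is a form of the classical fact that laminates attain the harmonic and arithmetic means, see \cite{Tartar}.

\begin{lemma}\label{L:lam}
Let $U$ be bounded and open, and let $\zeta\in\R^d$. Let $\pi$ be a probability measure on positive definite symmetric matrices for which $\overline A:=\int A\,d\pi$ and $\underline A^{-1}:=\int A^{-1}d\pi$ are finite.
\begin{enumerate}[(a)]
\item There are a field $\tilde a$ on $U$ with distribution $|U|\pi$ and $\varphi\in C_c^\infty(U)$ such that $\fint_U|\zeta+\nabla\varphi|_{\tilde a}^2\leq2|\zeta|_{\underline A}^2$.
\item There are a field $\tilde a$ on $U$ with distribution $|U|\pi$ and a divergence-free $\mathbf j\in C_c^\infty(U;\R^d)$ such that $\fint_U|\zeta+\mathbf j|_{\tilde a^{-1}}^2\leq2|\zeta|_{\overline A^{-1}}^2$.
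\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Let $\zeta=\sum_i\pi_i\zeta_i$ be a finite convex combination and let $\delta>0$. We claim that there are $\varphi\in C_c^\infty(U)$ and disjoint open sets $U_i\subset U$ such that $|U_i|\geq(1-\delta)\pi_i|U|$ and $\zeta+\nabla\varphi=\zeta_i$ on $U_i$, with $\|\nabla\varphi\|_{L^\infty}$ bounded independently of $\delta$. The same holds with a divergence-free $\mathbf j\in C_c^\infty(U;\R^d)$ in place of $\nabla\varphi$.

For two values, put $\xi:=\zeta_1-\zeta_2$. Take a smooth $1$-periodic $\Psi$ with $|\Psi'|\leq1$, such that $\Psi'=\pi_2$ on an interval of length almost $\pi_1$ and $\Psi'=-\pi_1$ on one of length almost $\pi_2$. Let $\chi\in C_c^\infty(U;[0,1])$ equal one on an open set of almost full measure. For a unit vector $e$ and large $k$, set $\phi:=k^{-1}\chi\Psi(ke\cdot x)$. In the first case choose $e$ with $\xi=|\xi|e$, and $\varphi=|\xi|\phi$. In the second choose $e\perp\xi$, and $\mathbf j=(e\cdot\nabla\phi)\xi-(\xi\cdot\nabla\phi)e$. For more values, split off $\zeta_1$ and repeat the construction inside $U_2$.

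\step2 We may assume $\zeta\neq0$. The function $A\mapsto A^{-1}\underline A\zeta$ has $\pi$-mean $\zeta$, and $\int|A^{-1}\underline A\zeta|_A^2\,d\pi=|\zeta|_{\underline A}^2$. Approximate it uniformly by a simple function on a large compact set of matrices, use zero outside this set, and add a small constant to restore the mean. We obtain a simple function $g$ with mean $\zeta$ and $\int|g(A)|_A^2\,d\pi\leq\frac32|\zeta|_{\underline A}^2$.

Let $g=\zeta_i$ on $\mathcal A_i$, and apply Step~1 with $\pi_i=\pi(\mathcal A_i)$. On a subset of $U_i$ of measure $(1-\delta)\pi_i|U|$, choose $\tilde a$ with distribution $(1-\delta)|U|\pi|_{\mathcal A_i}$. On the rest of $U$, choose it with distribution $\delta|U|\pi$. This last part contributes $O(\delta)$ to the energy, which proves (a). For (b), start from $A\mapsto A\overline A^{-1}\zeta$ instead.
\end{proof}

From now on $a$ is symmetric and $\nu$ is its distribution on $B$.

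\begin{lemma}\label{L:wire}
Let $s,\tau\in(0,1]$ and let $z$ be a maximizer in \eqref{def:L}. Suppose that $x_0\in B$ is a non-negative multiple of $z$ or satisfies $|x_0|\leq\frac18$, and put $D:=1-|x_0|$. Let
\begin{equation}\label{eps}
0<\e\leq c,\qquad\e^{d-1}\leq c\,\tau\,(L(s)/D)^d,
\end{equation}
with $c=c(d)$ small. Then there are an open set $Z\subset B$ with $|Z|\leq s|B|$, lying within distance $C\e D$ of the segment $S:=[x_0,x_0+2Dz]$, and a field on $Z$ with distribution at most $\tau\nu$, such that the following holds.

Every rearrangement $\tilde a$ of $a$ that extends this field admits a solution $u$, and a subsolution $\underline u$ vanishing outside $Z$. Both take values in $[0,1]$, and both have supremum at least $e^{-C/\e}$ on $B_{D/4}(x_0)$. Moreover, with $E:=s(\e Dm_s^*(z))^{-2}$,
\begin{equation}\label{wire:energy}
\int_B|\nabla u|_{\tilde a}^2\lesssim E,\qquad\int_Bu\lesssim s+\Big(E\int_B\lambda^{-1}\Big)^{\frac12}.
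\end{equation}
\end{lemma}

\begin{proof}
We omit the index $s$.

\step1 Materials. As $\pi$ ranges over the probability measures with $\pi\leq\nu/(s|B|)$, the means $\int A\,d\pi$ form a compact convex set. It contains $\fint_Fa$ whenever $|F|=s|B|$. Choose $\pi'$ whose mean $\overline A$ has maximal determinant. Differentiating the determinant gives $\operatorname{tr}(\overline A^{-1}\fint_Fa)\leq d$. Hence $m(\xi)^2\leq d|\xi|_{\overline A}^2$, and by duality $|z|_{\overline A^{-1}}\lesssim m^*(z)$. The same argument for $A^{-1}$ gives a probability measure $\pi''\leq\nu/(s|B|)$ whose harmonic mean satisfies $|\zeta|_{\underline A}\lesssim n^*(\zeta)$ for all $\zeta$.

\step2 The wire. Put $\rho:=\e Dm^*(z)$. By John's theorem there are affine coordinates $y$, centred at $x_0$ and with first axis in direction $z$, such that $n(x-x_0)\simeq\rho|y|_\infty$. In these coordinates $S$ has length comparable to $Dn(z)/\rho\geq1$. Let $\Delta(x)$ be the distance from $x$ to $S$ in the norm $|y|_\infty$, and let $Z_t:=\{\Delta<t\}$. By Lemma~\ref{L:convex}(a),
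\[
|Z_1|\simeq|Z_3|\simeq D\rho^{d-1}P(z)=\e^{d-1}(D/L)^ds,
\]
and $Z_3$ lies within distance $C\rho\diam K\lesssim\e D$ of $S$. By \eqref{eps}, we have $|Z_3|\leq\tau s|B|$, and this distance is less than $D/8$. Since $|x_0+2Dz|\geq1+D/2$, the prism $Z_1$ has one end face $\Sigma$ inside $B_{D/4}(x_0)$ and the other outside $\overline B$. Let $Z:=Z_3\cap B$.

The function $w_0:=\min\{(3-\Delta)_+,2\}$ is piecewise affine with $n^*(\nabla w_0)\lesssim1/\rho$. Apply Lemma~\ref{L:lam}(a), with $\pi''$, on each of the finitely many pieces of $Z\setminus\overline{Z_1}$ where $w_0$ is affine. Apply Lemma~\ref{L:lam}(b), with $\pi'$ and $\zeta=z$, on $Z_1\cap B$. This defines a field on $Z$ with distribution at most $\tau\nu$. It also gives a Lipschitz function $w$, equal to $2$ on $Z_1$ and to $0$ outside $Z_3$, and a divergence-free $\mathbf j\in C_c^\infty(Z_1\cap B;\R^d)$, such that
\begin{equation}\label{wire:two}
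\int_B|\nabla w|_{\tilde a}^2\lesssim\frac{|Z_1|}{\rho^2}\lesssim E,\qquad\int_{Z_1\cap B}|z+\mathbf j|_{\tilde a^{-1}}^2\lesssim|Z_1|\,m^*(z)^2.
\end{equation}

\step3 The functions. Put $W:=\min\{w_+,1\}$ and $\chi:=\min\{(w-1)_+,1\}$. Thus $\chi=1$ on $Z_1$, and $W=1$ wherever $\chi>0$. Let $u$ minimize $\int_B|\nabla u|_{\tilde a}^2$ in $W+H_0^1(B,\tilde a)$. Let $\underline u$ be the minimizer under the additional constraint $\underline u\leq0$ in $B\setminus Z$. Truncating minimizing sequences shows that both exist and take values in $[0,1]$. Clearly $u$ is a solution. Subtracting a non-negative test function preserves the constraint, so $\underline u$ is a subsolution. Minimality, \eqref{wire:two} and the Poincar\'e inequality for $u-W$ give \eqref{wire:energy}.

The remaining argument applies equally to $u$ and $\underline u$. For $\delta>0$ let $v:=\log\frac{1+\delta}{u+\delta}\geq0$. The function $\chi^2(\frac1{u+\delta}-\frac1{1+\delta})$ lies in $H_0^1(B,\tilde a)$ and vanishes outside $Z$. It is therefore an admissible variation of either sign, and we obtain
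\[
\int_B\chi^2|\nabla v|_{\tilde a}^2\leq4\int_B|\nabla\chi|_{\tilde a}^2\lesssim\frac{|Z_1|}{\rho^2}.
\]
Also $\chi v\in W_0^{1,1}(B)$, so $v$ has zero trace on $Z_1\cap\partial B$. Integrating along lines parallel to $z$, and using $\int\mathbf j\cdot\nabla v=0$ and \eqref{wire:two}, we find
\[
\inf_{B_{D/4}(x_0)}v\leq\fint_\Sigma v\lesssim\frac D{|Z_1|}\Big|\int_{Z_1\cap B}(z+\mathbf j)\cdot\nabla v\Big|\lesssim\frac{Dm^*(z)}\rho=\frac1\e.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
\step1 Part (i). The upper bound is Theorem~\ref{T:2}(i). Given $s$, apply Lemma~\ref{L:wire} with $D=\min\{L(s),1\}$, $x_0=(1-D)z$, $\tau=1$ and a small $\e=\e(d)$. Fill $B\setminus Z$ with the unused part of $\nu$. Then $\sup_{B_{1-3D/4}}\underline u\gtrsim1$ and $\fint_B\underline u^\gamma\leq s$. Hence \eqref{est:3} forces $M\geq c(d,\beta,\gamma)D^\beta/s$. It remains to take the supremum over $s$.

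\step2 Part (ii). Choose $s_j\to0$ with $L(s_j)^d|\log s_j|^{d-1}\to\infty$, such that the corresponding maximizers $z_j$ converge to some $z_\infty$. Fix a unit vector $e\perp z_\infty$, and set for $j\geq1$
\[
x_j:=2^{-j-2}e,\qquad\tau_j:=2^{-j},\qquad\e_j:=\frac j{|\log s_j|}.
\]
By first passing to a sufficiently sparse subsequence, we can ensure that $s_j\leq2^{-j}$, that \eqref{eps} holds, and that $\e_j+|z_j-z_\infty|\leq c4^{-j}$. The sets given by Lemma~\ref{L:wire} then lie in the disjoint slabs $\{|x\cdot e-2^{-j-2}|<2^{-j-4}\}$. Since $\sum_j\tau_j=1$, the fields on these sets have a common extension to a rearrangement $\tilde a$ of $a$.

The corresponding solutions satisfy $0\leq u_j\leq1$ and $\sup_{B_{1/2}}u_j\geq s_j^{C/j}$. We may assume $p<\infty$. H\"older's inequality gives
\[
m_s^*(z)^{-2}\leq m_s(z)^2\lesssim\|\mu\|_{L^p}s^{-\frac1p}\quad(|z|=1),\qquad\int_B|\tilde a|u_j^2\leq\|\mu\|_{L^p}\Big(\int_Bu_j\Big)^{1-\frac1p}.
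\]
So \eqref{wire:energy} implies $\|u_j\|_{H^1(B,\tilde a)}\leq C's_j^\kappa$, with $C'$ and $\kappa>0$ independent of $j$. Consequently $\sum_jjs_j^{-C/j}u_j$ converges in $H^1(B,\tilde a)$ to a non-negative solution. Its supremum on $B_{1/2}$ is at least $j$ for every $j$.
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem~\ref{T:1}]
We may assume that the maximum in the definition of $\theta$ is attained at $j=d$. For $g\in L^1(B)$ with $g\geq1$, the field
\begin{equation}\label{example}
a=\diag\big(g^{-1/q_1},\dots,g^{-1/q_{d-1}},g^{1/p_d}\big)
\end{equation}
has $\Lambda<\infty$ and $\mu\in L^{p_d}(B)$. Suppose that $g$ equals a constant $G$ on a set of measure $s|B|$. Then $m_s^*(e_d)\leq G^{-1/(2p_d)}$, and $|x_i|\leq G^{-1/(2q_i)}$ for $x\in K_s$ and $i<d$. Therefore
\begin{equation}\label{Llower}
L(s)^d\gtrsim sG^{1-\theta}.
\end{equation}
Let $s_k:=\exp(-4^k)$ for $k\geq1$. Take $g=2^{-k}/s_k$ on disjoint sets of measure $s_k|B|$, and $g=1$ elsewhere. If $\theta\leq0$, then $L(s_k)^d\gtrsim2^{-k}$. Hence Theorem~\ref{T:3}(ii) applies. The rearrangement it provides is diagonal and has the same $\Lambda$.
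\end{proof}

\begin{remark}\label{rem:sharp}
Let $\theta>0$, $\Lambda_0\geq1$ and $D\in(0,1]$, and put $s:=(D^d\Lambda_0^{-(d-1)/2})^{1/\theta}$. In \eqref{example}, take $g=1/s$ on a set of measure $s|B|$ and $g=1$ elsewhere, and multiply the last entry by $\Lambda_0$. Then $\Lambda\simeq\Lambda_0$, and the computation leading to \eqref{Llower} gives $L(s)\gtrsim D$. Lemma~\ref{L:wire} yields a rearrangement and a subsolution with $\sup_{B_{1-3D/4}}\underline u\gtrsim1$ and $\fint_B\underline u^\gamma\leq s$. Thus \eqref{est:1} is sharp in $\Lambda$ and $1-r$ simultaneously. The growth in \eqref{est:2} is already attained by $a=\diag(1,\Lambda,1,\dots,1)$ and $u=e^{\sqrt\Lambda x_1}\cos x_2$, as noted in \cite{AADKM}.
\end{remark}

\end{document}
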